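# The genus expansion of the quartic matrix model across the cut and up to the critical point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gurau and Krajewski bounded the remainder of the $1/N$ expansion of the cumulants of the complex quartic matrix model in a small cardioid. They asked for an extension to the negative real axis and to the critical coupling $-1/12$. We prove a single remainder bound, valid for all cumulants and all genera, on an $N$-independent domain that contains the whole cut plane and both edges of the cut. The bound has the optimal growth $C^g(2g)!$ and the optimal critical exponent. As a consequence, every cumulant has a double scaling limit, and this limit is the Borel sum of its genus series.

## 1. Introduction

### 1.1 The model

Let $M$ be a complex $N\times N$ matrix with density proportional to $\exp(-\operatorname{Tr}MM^\dagger-\frac{\lambda}{2N}\operatorname{Tr}(MM^\dagger)^2)$, where $\lambda>0$. For a partition $\pi=(k_1,\dots,k_{|\pi|})$ of $k$, put $\operatorname{Tr}_\pi X=\prod_i\operatorname{Tr}X^{k_i}$. The *scalar cumulants* $K_\pi(\lambda,N)$ of [GK] are defined, for $N\ge k$, by
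$$\log \mathbb E\,e^{\sqrt N\operatorname{Tr}(JM^\dagger+MJ^\dagger)}=\sum_\pi K_\pi\operatorname{Tr}_\pi(JJ^\dagger).$$

Put $s=\lambda^{-1/2}$, $\Phi=\lambda^{1/4}N^{-1/2}M$ and $Y=\Phi\Phi^\dagger$. The partition function
$$Z_N(s)=\int e^{-N\operatorname{Tr}(sY+Y^2/2)}\,d\Phi$$
is entire. Each $K_\pi$ is meromorphic in $s$, with poles only at zeros of $Z_N$.

The half-plane $\mathbb H=\{\operatorname{Re}s\ge0\}$ is the cut plane $|\arg\lambda|\le\pi$, including both edges of the cut. The critical coupling $-1/12$ corresponds to $\pm s_c$, where $s_c=i\sqrt{12}$.

### 1.2 Previous results

Gurau and Krajewski [GK] proved analyticity and Borel summability, uniformly in $N$, for $4|\lambda|<\cos^2(\frac12\arg\lambda)$. In the smaller cardioid $12|\lambda|<\cos^2(\frac12\arg\lambda)$, their topological expansion theorem gives, for large $N$,
$$N^{|\pi|-2}K_\pi=\sum_{h<g}N^{-2h}K_{\pi,h}(\lambda)+O(N^{-2g}).\tag{1}$$
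Here $K_{\pi,h}$ counts ciliated maps of genus $h$ with weight $-\lambda$ per edge. It is holomorphic for $|\lambda|<1/12$ and is $O(\lambda^{2h})$. Their bound contains $(4g+k-3)!$ times an unspecified function of $g$, and it diverges on the boundary of the cardioid. They leave open the continuation "all the way up to the negative real axis (and up to $-\frac1{12}$)".

Rivasseau [Ri], building on Sazonov [Sa], extends uniform analyticity and Borel summability of the cumulants to the sectors $|\arg\lambda|<\pi-\epsilon$. His theorems do not reach the cut and do not extend (1). For the free energy, [Sa, Theorem 1] states analyticity on all of $|\arg\lambda|<3\pi/2$. Proposition 3(b) below shows that this cannot hold as stated.

Three other lines of work are related.

- For real one-cut potentials, trace cumulants have expansions to every fixed order [BG].
- For the *Hermitian* quartic model, Riemann–Hilbert methods give fixed-order expansions in the complex one-cut region [BGM]. They also give Painlevé I limits of the recurrence coefficients and of the partition function [FIK, DK, BT, DHL].
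- Bounds of size $C^g(2g)!$ are known for the *coefficients* produced by topological recursion [BEG].

I know of no earlier bound of this size for the remainder, and of no remainder bound for the $K_\pi$ on the cut.

### 1.3 Results

Define
$$\rho=\min_\pm|s\pm s_c|,\qquad \langle s\rangle=(|s|^2+12)^{1/2},$$
$$d=\frac{|s^2+12|}{\langle s\rangle^2}=\frac{|1+12\lambda|}{1+12|\lambda|},\qquad \Lambda=N\langle s\rangle^2d^{5/4}=N\Big(12+\frac1{|\lambda|}\Big)d^{5/4},$$
and
$$\Omega_{c,\delta}=\{\operatorname{Re}s\ge-c\rho(s)\}\ \cup\ \{|s|\ge 1/c,\ |\arg s|\le\tfrac{3\pi}4-\delta\}.$$
This set contains $\mathbb H$ and crosses the cut everywhere except at $-1/12$. Near $\lambda=0$ it contains the sector $|\arg\lambda|\le 3\pi/2-2\delta$.

**Theorem 1.** For every $\delta\in(0,\pi/4)$ there is $c>0$ such that the following hold on $\Omega=\Omega_{c,\delta}$.

(a) For every $N\ge1$, $Z_N$ has no zero in $\Omega$. Hence all cumulants are analytic there.

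(b) Let $\pi$ be a partition of $k$. The $K_{\pi,h}$ continue analytically to $\Omega\setminus\{\pm s_c\}$. There is $C=C(\pi,\delta)$ such that, on this set and for all $N\ge k$ and $g\ge1$,
$$\Big|N^{|\pi|-2}K_\pi-\sum_{h<g}N^{-2h}K_{\pi,h}\Big|\le \frac{C^g\,(2g)!}{\Lambda^{2g}}\;\frac{d^{\,5/2-|\pi|}}{(1+|\lambda|)^{k/2}}.\tag{2}$$

**Corollary 2.** Fix $\pi$.

(a) *Instanton effects.* For $\Lambda\ge1$, a suitable choice of $g$ makes the left side of (2) at most $Cd^{5/2-|\pi|}e^{-c\Lambda}$. The jump of $N^{|\pi|-2}K_\pi$ across $(-1/12,0)$ obeys a bound of the same form.

(b) *Perturbation theory.* For $s\in\Omega$, $|\lambda|\le1/48$ and $n\ge1$, the perturbation series of $N^{|\pi|-2}K_\pi$, stopped before order $\lambda^n$, has error at most $C^n|\lambda|^n(1+n!\,N^{-n})$.

(c) *Double scaling.* Put $1+12\lambda=N^{-4/5}\zeta$, with $\lambda$ near $e^{i\pi}/12$. The limit
$$F_\pi(\zeta)=\lim_{N\to\infty}N^{2-4|\pi|/5}\big(N^{|\pi|-2}K_\pi-K_{\pi,0}\big)$$
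exists locally uniformly in a sector $-c<\arg\zeta<\pi+c$, $\zeta\neq0$. It is the Borel sum, in the variable $\zeta^{5/4}$, of
$$\sum_{h\ge1}k_{\pi,h}\,\zeta^{5(1-h)/2-|\pi|},\qquad k_{\pi,h}=\lim_{\lambda\to-1/12}(1+12\lambda)^{|\pi|+5(h-1)/2}K_{\pi,h}.$$

**Proposition 3 (optimality).**

(a) For $\pi=(1)$, the factor $(2g)!$ in (2) is optimal up to exponential factors, and the power of $d$ cannot be increased for any $g$.

(b) Every neighbourhood of $s_c$ or $-s_c$ contains a zero of $Z_N$ for all large $N$.

(c) The angle $3\pi/4$ in Theorem 1(a) cannot be increased.

The constants are not computed, and their dependence on $\pi$ is not tracked. I do not claim that $\Omega$ is maximal.

### 1.4 Method

We do not use the loop vertex expansion. Sections 2 and 3 show that Freud's equation for the recurrence coefficients preserves a half-plane, and deduce a stability estimate that survives on the boundary of $\mathbb H$. This use of positivity is inspired by the theory of quadratic vector equations [HRS, AEK].

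Sections 4 and 5 use a differential system in $s$ to pass to all orders and to cross the cut. The approximate solutions are built in the manner of [Ne, CRSS]. Section 6 reduces all cumulants to one function, by a genus count like that in [CMSS].

Constants $C,c$ may change from line to line. They never depend on $N$, $s$, or the order of an expansion.

## 2. Recurrence coefficients

### 2.1 The planar solution

With principal square roots, put
$$w=\sqrt{s-s_c}\,\sqrt{s+s_c},\qquad b=\frac{w-s}6=\frac2{w+s},\qquad a=s+2b=\frac{2s+w}3,\qquad \alpha=\frac{\sqrt d}{\langle s\rangle}.$$
Then $b(s+3b)=1$ and $b'=-b/w$. We have $\operatorname{Re}b>0$ when $\operatorname{Re}s>0$. The only zero of $a$ is $s=-2$.

Let $S_\psi$ be the union of the sector $\frac\pi2\le\arg(s-s_c)\le\frac\pi2+\psi$ and its complex conjugate. We use $w,b,a$ only at points within distance $\rho(s_0)/5$ of some $s_0\in\mathbb H\cup S_{\pi/4}$. On that set $w$ is holomorphic away from $\pm s_c$, and $w\sim s$ at infinity. Therefore
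$$|b|\asymp\langle s\rangle^{-1},\quad |a|\asymp\langle s\rangle,\quad |w|=\langle s\rangle\sqrt d,\quad \rho\asymp\langle s\rangle d,\quad \Lambda\ge N\rho^{5/4}.\tag{3}$$

### 2.2 Exact identities

The identities of this subsection are classical; see [Fr, CJK].

For real $s$, let $p_n$ be the monic orthogonal polynomials for the weight $\varpi(z)=|z|e^{-N(sz^2+z^4/2)}$ on $\mathbb R$, with squared norms $H_n$. Put $\beta_0=0$ and $\beta_n=H_n/H_{n-1}$, so that $zp_n=p_{n+1}+\beta_np_{n-1}$. The $\beta_n$ are ratios of products of Hankel determinants, so they are meromorphic in $s$.

Write $(Tf)_n=f_{n-1}+f_n+f_{n+1}$. The integral $\int p_np_{n-1}\varpi/z$ equals $H_{n-1}$ for odd $n$ and $0$ for even $n$. Thus $\int(p_np_{n-1}\varpi)'=0$ gives Freud's equation
$$\beta_n\big(s+(T\beta)_n\big)=\kappa_n,\qquad \kappa_n=\lceil n/2\rceil/N.\tag{4}$$
Differentiating $H_n$ in $s$ gives $H_n'=-N(\beta_n+\beta_{n+1})H_n$. Hence
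$$\beta_n'=N\beta_n(\beta_{n-1}-\beta_{n+1}).$$

Put $x=\beta_{2N}$ and $y=\beta_{2N-1}$. Eliminating their neighbours with (4) gives
$$x'/N=x(s+x+2y)-1,\qquad y'/N=1-y(s+y+2x).$$
For $P=(x+y)/2$, $Q=(x-y)/2$ and $p=P-b$, this reads
$$N^{-1}P'=(s+2P)Q,\qquad N^{-1}Q'=sP+3P^2-1-Q^2=wp+3p^2-Q^2.\tag{5}$$

The eigenvalues $\ell_i>0$ of $Y$ have density proportional to $\prod_{i<j}(\ell_i-\ell_j)^2\prod_i e^{-N(s\ell_i+\ell_i^2/2)}$. So $Z_N$ is a constant multiple of $\prod_{j<N}H_{2j}$, and
$$\chi:=-N^{-2}Z_N'/Z_N=N^{-1}\sum_{n<2N}\beta_n,\qquad \chi'=-xy.$$
The function $x+y-xy(s+x+y)$ also has derivative $-xy$. Both functions tend to $0$ as $s\to+\infty$, because $0<\beta_n\le\kappa_n/s$. They are therefore equal, which gives
$$\chi=b+b^3-wp^2-2p^3+(a+2p)Q^2.\tag{6}$$

### 2.3 Positivity

**Lemma 4.** For $n\ge1$, $\beta_n$ has no pole in $\mathbb H$, and $|\beta_n|^2\le\kappa_n$ there. If $\operatorname{Re}s>0$, then $r_n=\operatorname{Re}\beta_n$ is positive and
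$$\frac{\kappa_n}{|\beta_n|^2}\ge1+\frac{r_{n-1}}{r_n}+\frac{r_{n+1}}{r_n}.\tag{7}$$

*Proof.* Fix $m$. Starting from $0$, iterate the map $z_n\mapsto\kappa_n/(s+(Tz)_n)$, $1\le n\le m$, with $z_0=z_{m+1}=0$. On $\operatorname{Re}s>0$ the iterates are holomorphic, have nonnegative real parts, and are bounded by $\kappa_n/\operatorname{Re}s$. For large real $s$ they converge by contraction. By Vitali's theorem they converge for all $\operatorname{Re}s>0$.

The limit satisfies
$$\kappa_n|z_n|^{-2}\operatorname{Re}z_n=\operatorname{Re}s+(T\operatorname{Re}z)_n.$$
Hence $\operatorname{Re}z_n>0$ and $|z_n|^2\le\kappa_n$. Letting $m\to\infty$, Montel's theorem gives a holomorphic solution $z$ of (4) with the same properties. It is real for real $s$.

It remains to show that $z=\beta$ for real $s>0$ (compare [LQ]). Every positive solution of (4) lies between $\kappa_n/(s+3\sqrt{\kappa_{n+1}})$ and $\sqrt{\kappa_n}$. So $L_n=\max_{1\le j\le n}|\log(z_j/\beta_j)|$ is bounded. Apply the mean value theorem to the logarithm of (4), in the variables $\log\beta_j$. This gives
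$$L_n\le q_nL_{n+1},\qquad q_n=\frac{3\sqrt{\kappa_{n+1}}}{s+3\sqrt{\kappa_{n+1}}}.$$
Since $\prod q_n=0$, every $L_n$ vanishes.

Thus $z=\beta$ on $\operatorname{Re}s>0$. The bound $|\beta_n|^2\le\kappa_n$ excludes poles on the imaginary axis. ∎

## 3. The leading order on the closed half-plane

For a sequence with $f_0=0$, let $\|f\|$ be its $\ell^2$ norm, and let $\|\nabla f\|^2=\sum_{n\ge0}|f_{n+1}-f_n|^2$.

**Lemma 5.** Let $\operatorname{Re}s>0$ and $\eta>0$. Put $B=b(s+\eta)$ and $A_n=\sqrt{\kappa_n}/(B\beta_n)$. Every exponentially decaying complex sequence $f$ with $f_0=0$ satisfies
$$\|\nabla f\|^2+\sqrt\eta\,\|f\|^2\le9S,\qquad S:=\sum_{n\ge1}|f_n|\,|A_nf_n+(Tf)_n|.$$

*Proof.* Put $\mu=1/(\sqrt3|B|)$ and $\sigma=\operatorname{Re}B/|B|\in(0,1]$. The real part of $1/B-3B=s+\eta$ shows that $\mu>1$ and
$$\eta\le\sqrt3\,\sigma(\mu-1/\mu)\le(\mu-1+\sigma)^2.\tag{8}$$

*An elementary inequality.* Let $\psi(t)=\sqrt{3+6t}$. We claim that for $t>0$ and $u,v\in\mathbb C$,
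$$\tfrac12\psi(t)|u|^2+\tfrac12\psi(1/t)|v|^2-|u|\,|\tfrac u2+v|-|v|\,|\tfrac v2+u|\ge\tfrac14|u-v|^2.\tag{9}$$

Let $\Sigma$ and $\Pi$ be the sum and product of $\psi(t)$ and $\psi(1/t)$. The identity $(\psi(t)^2-3)(\psi(1/t)^2-3)=36$ becomes
$$(\Pi+3)^2=3\Sigma^2+36=(\tfrac32\Sigma+3)^2+\tfrac34(\Sigma-6)^2.$$
So $\Pi\ge\frac32\Sigma$, that is, $(\psi(t)-\frac32)(\psi(1/t)-\frac32)\ge\frac94$. By the AM–GM inequality, the first two terms of (9) sum to at least $\frac34(|u|+|v|)^2$.

Put $D=|u||v|-\operatorname{Re}u\bar v\ge0$. Since $|\frac u2+v|^2=(\frac{|u|}2+|v|)^2-D$,
$$|\tfrac u2+v|\le\tfrac{|u|}2+|v|-\frac{D}{2(|u|+|v|)}.$$
So the two subtracted terms in (9) sum to at most $\frac12(|u|^2+|v|^2)+2|u||v|-\frac D2$. The difference of these two bounds is $\frac14|u-v|^2$, which proves (9).

*First bound on $S$.* By (7) and the concavity of $\psi$,
$$|A_n|\ge\mu-1+\tfrac12\psi(r_{n-1}/r_n)+\tfrac12\psi(r_{n+1}/r_n).$$
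Also $|(Tf)_n|\le|\frac12f_n+f_{n-1}|+|\frac12f_n+f_{n+1}|$. Insert both in $S\ge\sum(|A_n||f_n|^2-|f_n||(Tf)_n|)$, and apply (9) to each edge $(n,n+1)$ with $n\ge1$. The edge $(0,1)$ contributes $\frac{\sqrt3-1}2|f_1|^2\ge\frac14|f_1|^2$. We obtain
$$S\ge(\mu-1)\|f\|^2+\tfrac14\|\nabla f\|^2.$$

*Second bound on $S$.* Since $\operatorname{Re}(BA_n)>0$,
$$S\ge\operatorname{Re}\frac B{|B|}\sum_n\bar f_n\big(A_nf_n+(Tf)_n\big)\ge\sigma\big(3\|f\|^2-\|\nabla f\|^2\big).$$

Add eight times the first bound to the second, and use (8). ∎

**Proposition 6.** For $s\in\mathbb H$ with $|s|\le R$, we have $|x-b|+|y-b|\le C_RN^{-2/5}$.

*Proof.* By continuity we may assume $\operatorname{Re}s>0$. Take $\eta=N^{-4/5}$ in Lemma 5, and put $\Delta_n=\beta_n-B\sqrt{\kappa_n}$. Equation (4) gives the exact identity
$$A_n\Delta_n+(T\Delta)_n=e_n:=\eta+\frac{\sqrt{\kappa_n}-1}B-B\big((T\sqrt\kappa)_n-3\big).$$
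Here $|e_n|\le\eta+C_R(1+|n-2N|)/N$.

We localize with an Agmon-type weight. Let $\gamma=\eta^{1/4}/100$, $\phi_n=1/\cosh(\gamma(n-2N))$ and $f=\phi\Delta$. By Lemma 4, $f$ decays exponentially. Moreover
$$A_nf_n+(Tf)_n=\phi_ne_n+\sum_\pm\Big(1-\frac{\phi_n}{\phi_{n\pm1}}\Big)(f_{n\pm1}-f_n)+(2-2\cosh\gamma)f_n.$$
For $E=\|\nabla f\|^2+\sqrt\eta\|f\|^2$, Lemma 5 gives
$$E\le9\|f\|\big(\|\phi e\|+4\gamma\|\nabla f\|+2\gamma^2\|f\|\big)\le9\|f\|\|\phi e\|+E/2.$$
Therefore
$$E\le C\eta^{-1/2}\|\phi e\|^2\le C_R\,\eta^{-1/2}\big(\eta^2\gamma^{-1}+N^{-2}\gamma^{-3}\big)\le C_R/N.$$
It follows that $\sup|f_n|^2\le2\|f\|\|\nabla f\|\le\eta^{-1/4}E\le C_RN^{-4/5}$. Take $n=2N$ and $n=2N-1$, and use $|B-b|\le C_R\sqrt\eta$. ∎

Call a set $\Sigma$ *tame* if $(|x-b|+|y-b|)/\alpha\to0$ as $\Lambda\to\infty$, uniformly in $s\in\Sigma\setminus\{\pm s_c\}$ and $N\ge1$.

**Lemma 7.** The set $\mathbb H\cup[-\frac12,0]$ is tame.

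*Proof.* On $\mathbb H\cap\{|s|\le R\}$ the ratio is at most $C_R\Lambda^{-2/5}$, by Proposition 6.

For large $s\in\mathbb H$, start from $|\beta_n|\le\sqrt2$ for $n\le2N+2$ and apply (4) twice. This shows that $x$ and $y$, like $b$, equal $1/s+O(|s|^{-3})$ uniformly in $N$. The ratio is then $O(|s|^{-2})$. So $\mathbb H$ is tame.

On $[-\frac12,0]$ we use Freud's argument [Fr]. Let $N\to\infty$ and $s_N\to s$. By positivity and (4), the $\beta_n$ with $n\le3N$ are bounded. Along a subsequence, $(\beta_{2N+j})_j$ converges pointwise to a bounded positive solution of $z_j(s+(Tz)_j)=1$ on $\mathbb Z$. Its supremum $S$ and infimum $I$ satisfy
$$S(s+S+2I)\le1\le I(s+I+2S).$$
Subtracting gives $(S-I)(s+S+I)\le0$. The right inequality gives $S+I\ge1$. Hence $S=I=b(s)$. ∎

## 4. A lemma on singularly perturbed systems

Let $\mathsf J=\begin{pmatrix}0&1\\1&0\end{pmatrix}$. We use the Euclidean norm on $\mathbb C^2$.

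**Lemma 8.** Let $0<\theta\le1$. Let $F(t,\xi)$ and $G(t)$ be $\mathbb C^2$-valued and holomorphic for $|t|<2$, $|\xi|<3$, with
$$F(t,0)=0,\qquad\|\partial_\xi F-\mathsf J\|\le\theta/8,\qquad|G|\le\Gamma.$$
Let $\sum_{j\ge1}\xi_j(t)\varepsilon^j$ be the unique formal solution without constant term of
$$\varepsilon\dot\xi=F(t,\xi)+\varepsilon G(t).$$
There are $\varepsilon_0,t_0,C>0$, depending only on $\theta$ and $\Gamma$, with the following property. Suppose $0<|\varepsilon|\le\varepsilon_0$ and $|\operatorname{Re}\varepsilon|\ge\theta|\varepsilon|$. Then every solution on the real interval $[-1,1]$ with $|\xi|\le1$ extends holomorphically to $|t|\le t_0$, and there
$$\Big|\xi-\sum_{j<m}\xi_j\varepsilon^j\Big|\le C^mm!\,|\varepsilon|^m\qquad(m\ge1).$$

*Proof.* *Step 1: an approximate solution.* For $|v|\le\frac12$, the map $\xi\mapsto\xi-\mathsf J(F(t,\xi)-v)$ is a contraction of the closed unit ball. So $F(t,\xi)=v$ has a unique solution in that ball, holomorphic in $(t,v)$. Define
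$$\xi^{(0)}=0,\qquad F(t,\xi^{(j+1)})=\varepsilon(\dot\xi^{(j)}-G).$$

Put $c_1=1/(2+2\Gamma)$ and fix $n\ge1$. By induction and Cauchy's estimate, for $j\le n$ the function $\xi^{(j)}$ is holomorphic and bounded by $1$ on $|t|<2-j/n$, $|\varepsilon|<c_1/n$. It agrees with the formal solution through order $\varepsilon^j$. Taking $j=n$ gives
$$|\xi_n|\le(n/c_1)^n\qquad(|t|\le1).\tag{10}$$

Let $\tilde\xi=\xi^{(n-1)}$. Its defect in the equation is $F(t,\xi^{(n)})-F(t,\xi^{(n-1)})$, which is bounded by $1$ and is $O(\varepsilon^n)$. Now choose $n=\lfloor c_1/(e|\varepsilon|)\rfloor$. By the Schwarz lemma, the defect is at most $e^{-n}$ on $|t|\le1$. Cauchy's estimate in $\varepsilon$ also gives $|\tilde\xi-\sum_{j<n}\xi_j\varepsilon^j|\le2e^{-n}$.

*Step 2: comparison on the interval.* The difference $z=\xi-\tilde\xi$ satisfies
$$\varepsilon\dot z=\mathsf Jz+q,\qquad|q|\le\tfrac\theta8|z|+e^{-n}.$$
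Put $\mu=\theta/|\varepsilon|\le|\operatorname{Re}(1/\varepsilon)|$. Decompose $z$ along the orthonormal eigenvectors of $\mathsf J$, and integrate each component from the endpoint away from which it decays. This gives
$$|z(t)|\le4e^{-\mu(1-|t|)}+\frac1{|\varepsilon|}\int_{-1}^1e^{-\mu|t-t'|}|q(t')|\,dt'.$$
The weight $\psi(t)=e^{-\mu(1-|t|)/2}+e^{-n}$ satisfies $\psi(t')\le e^{\mu|t-t'|/2}\psi(t)$. Hence $D=\sup|z|/\psi$ obeys $D\le4+D/2+4/\theta$. Therefore $|z(0)|+e^{-n}\le Ce^{-2c_2/|\varepsilon|}$ for some $c_2>0$.

*Step 3: complex $t$.* As long as $|z|\le1$, we have $|\varepsilon\dot z|\le2|z|+e^{-n}$. Put $t_0=\min(c_2,1)/2$. For small $\varepsilon$, Gronwall's inequality along rays from $0$ shows that the solution continues to $|t|\le t_0$, with $|z|\le Ce^{-c_2/|\varepsilon|}$. Thus
$$\Big|\xi-\sum_{j<n}\xi_j\varepsilon^j\Big|\le Ce^{-c_2/|\varepsilon|}\le C\,m!\,(|\varepsilon|/c_2)^m.$$

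*Step 4: changing the truncation order.* If $m\le j<n$, then (10) gives $|\xi_j\varepsilon^j|\le(j|\varepsilon|/c_1)^me^{m-j}$. If $n\le j<m$, then $em|\varepsilon|/c_1>1$, and (10) gives $|\xi_j\varepsilon^j|\le(em|\varepsilon|/c_1)^m$. In both cases the sum over $j$ is at most $C^mm!|\varepsilon|^m$. ∎

## 5. The expansion of $\chi$ to all orders

For a function with expansion $f\sim\sum f_j(s)N^{-j}$, write $R_mf=f-\sum_{j<m}f_jN^{-j}$. We use two facts.

- A bound $|R_mf|\le A(s)N^{-m}$ implies $|f_m|\le A(s)$, by letting $N\to\infty$.
- For products,
$$R_m(f\tilde f)=(R_mf)\tilde f+\sum_{j<m}f_jN^{-j}R_{m-j}\tilde f.\tag{11}$$

Since $j!(m-j)!\le m!$, bounds of the form $C^{m+1}m!\Lambda^{-m}$ are preserved under products.

The system (5) has a unique formal solution with $P_0=b$ and $Q_0=0$. Its coefficients lie in $\mathbb Q[s,w,1/w,1/a]$. By the symmetry $(N,Q)\mapsto(-N,-Q)$, the series for $P$ is even in $1/N$ and the series for $Q$ is odd.

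Call a set *good* if there are $C$ and $\Lambda_0\ge1$ such that, at its points with $\Lambda\ge\Lambda_0$, the functions $P,Q$ are finite and
$$|R_mP|+d^{-1/4}|R_mQ|\le\alpha\,C^mm!\,\Lambda^{-m}\qquad(m\ge1).\tag{12}$$
Good sets are tame, and finite unions of good sets are good.

**Lemma 9.** For $0<\theta<1$ there is $r=r(\theta)>0$ with the following property. Let $\Sigma$ be tame, and put $\omega=\sqrt{aw}$, with either sign. Consider the points $s_0\in(\mathbb H\cup S_{\pi/4})\setminus\{\pm s_c\}$ for which some real $\varphi$ satisfies
$$s_0+e^{i\varphi}\theta\rho(s_0)[-1,1]\subset\Sigma,\qquad|\operatorname{Re}(e^{i\varphi}\omega(s_0))|\ge\theta|\omega(s_0)|.$$
Then the union of the discs $|s-s_0|\le r\rho(s_0)$ is good.

*Proof.* A subscript $0$ denotes the value at $s_0$. For a small $\tau=\tau(\theta)\le\theta$, put
$$s=s_0+\tau e^{i\varphi}\rho_0t,\qquad p=\tau\alpha_0X_1,\qquad Q=\tau\alpha_0\frac{\omega_0}{a_0}X_2,\qquad\varepsilon=\frac1{N\tau e^{i\varphi}\rho_0\omega_0}.$$
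Then (5) becomes
$$\varepsilon\dot X_1=\frac{a+2\tau\alpha_0X_1}{a_0}X_2+\varepsilon\,\frac{e^{i\varphi}\rho_0b}{\alpha_0w},\qquad
\varepsilon\dot X_2=\frac{w+3\tau\alpha_0X_1}{w_0}X_1-\frac{\tau\alpha_0}{a_0}X_2^2.$$

For $|t|<2$, both $a/a_0$ and $w/w_0$ are $1+O(\tau)$. By (3), the quantities $\alpha_0/a_0$, $\alpha_0/w_0$ and $\rho_0b/(\alpha_0w)$ are bounded by absolute constants. So for small $\tau$ this system has the form required in Lemma 8, with $\xi=(X_1,X_2)$. Also $|\varepsilon|\asymp1/\Lambda$ and $|\operatorname{Re}\varepsilon|\ge\theta|\varepsilon|$.

We check that $|\xi|\le1$ on $[-1,1]$ when $\Lambda$ is large. Tameness gives $p,Q=o(\alpha_0)$. Hence
$$X_1=o(1),\qquad\varepsilon\dot X_2=\frac{wp+3p^2-Q^2}{\tau\alpha_0w_0}=o(1).$$
So $X_2$ varies by $o(1)$ on an interval of length $|\varepsilon|$. Averaging the first equation over such an interval containing $t$ gives $(1+O(\tau))X_2(t)=o(1)$.

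Lemma 8 now applies. Since $|\omega_0/a_0|\asymp d_0^{1/4}$, its conclusion is (12), with $r=\tau t_0$. ∎

**Lemma 10.** For every $\delta\in(0,\pi/4)$, the set $\Omega_{c,\delta}$ is good if $c$ is small enough.

*Proof.* We start from the tame set of Lemma 7 and apply Lemma 9 to four families of points.

1. Take $s_0=0$ and $\varphi=0$. Here $\omega$ is real. So some disc $|s|\le r_1$ is good.

2. Take $s_0=it$ with $r_1/2\le|t|<\sqrt{12}$, and $\varphi=\pi/2$. Here $w>0$ and $3\omega^2=w(w+2it)$. So $|\arg\omega^2|$ lies between $\arctan(r_1/\sqrt{12})$ and $\pi/2$, and a single $\theta$ works for all these points.

3. Fix $\psi_1<\pi/4$. Take $s_0$ on the ray $\arg(s-s_c)=\varphi=\frac\pi2+\psi$, where $0\le\psi\le\psi_1$. The arguments of $s_0$ and $s_0\pm s_c$ lie in $[\frac\pi2,\frac\pi2+\psi]$. So do those of $w$, of $a$, and of one choice of $\omega$. Hence
$$|\operatorname{Re}(e^{i\varphi}\omega)|\ge\cos(2\psi_1)|\omega|.$$
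If this ray is tame, then a sector around it is good, and the opening of that sector depends only on $\psi_1$. The ray $\psi=0$ is tame. After finitely many steps, and by complex conjugation, $S_{\psi_1}$ is good.

4. The sets found so far cover $\{|\operatorname{Re}s|\le c\rho\}$ for some $c>0$. If $\operatorname{Re}s_0\ge c\rho(s_0)$, segments in every direction are available, and we choose $\varphi$ to make $e^{i\varphi}\omega$ real.

Finally take $\psi_1=\pi/4-\delta/2$ and decrease $c$. ∎

**Proposition 11.** For every $\delta\in(0,\pi/4)$ there are $c,C>0$ such that, for all $N\ge1$, the function $\chi$ has no pole and satisfies $|\chi|\le C$ on $\Omega_{c,\delta}\cup\{\rho\le cN^{-4/5}\}$. Its expansion is even in $1/N$, and on $\Omega_{c,\delta}\setminus\{\pm s_c\}$,
$$|R_{2g}\chi|\le C^g(2g)!\,\langle s\rangle^{-1}d^{3/2}\Lambda^{-2g}\qquad(g\ge1).\tag{13}$$

*Proof.* For $\Lambda\ge\Lambda_0$, insert (12) in (6) and use (11). Each of $|w|\alpha^2$, $\alpha^3$ and $|a|\alpha^2d^{1/2}$ is $O(d^{3/2}/\langle s\rangle)$. This gives (13) and the boundedness of $\chi$.

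If $\Lambda<\Lambda_0$, then (3) gives $\rho<LN^{-4/5}$, where $L=\Lambda_0^{4/5}$. Let $s_*$ be the nearer critical point, and put
$$s=s_*+N^{-4/5}t,\qquad P=-\frac{s_*}6+N^{-2/5}U,\qquad Q=N^{-3/5}V.$$
Then (5) becomes
$$\dot U=(s+2P)V,\qquad\dot V=3U^2+tP-N^{-2/5}V^2.\tag{14}$$

On the half-disc $|t|\le L$, $\operatorname{Re}t\ge0$, Proposition 6 bounds $U$ and $N^{-1/5}V$. It therefore bounds $\dot V$. At $t=L$ we have $\Lambda\ge\Lambda_0$, so (12) bounds $V$ at that point. Thus $U$ and $V$ are bounded on the half-disc, uniformly in $N$.

The system (14) is polynomial with uniformly bounded coefficients. By the local existence theorem, $U$ and $V$ are holomorphic and uniformly bounded on a fixed neighbourhood of the half-disc. For small $c$, this neighbourhood covers all the remaining points in the statement. Since $\chi=2P-(P^2-Q^2)(s+2P)$, the function $\chi$ is bounded there.

At the points of $\Omega_{c,\delta}$ with $\Lambda<\Lambda_0$, formula (6) now gives
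$$|R_2\chi|\le CN^{-6/5}\le Cd^{3/2}\Lambda^{-2}.$$
As $s$ is bounded there, this is (13) for $g=1$. For larger $g$, subtract the terms of order $N^{-2h}$ with $1\le h<g$. Their coefficients are bounded by the first part of the proof, and $\Lambda^{-2h}\le\Lambda_0^{2g}\Lambda^{-2g}$. ∎

A zero of $Z_N$ would be a pole of $\chi$. **This proves Theorem 1(a).**

## 6. Reduction of all cumulants to $\chi$

Put
$$u=N^{-2},\qquad\chi_n=(-\partial_s)^{n-1}\chi,\qquad\hat K_\pi=s^{-k}N^{|\pi|-2}K_\pi.$$
Then
$$\log\mathbb E\,e^{N\operatorname{Tr}(J\Phi^\dagger+\Phi J^\dagger)}=\sum_\pi N^{2-|\pi|}\hat K_\pi\operatorname{Tr}_\pi(JJ^\dagger).\tag{15}$$

Let $\mathcal O$ be the ring of rational functions of $u$ with no pole at $0$ or at any $N^{-2}$ with $N\ge k$. Let $\mathcal F_j$ consist of the finite sums of terms
$$q(u)\,s^iu^e\chi_{n_1}\cdots\chi_{n_r},\qquad q\in\mathcal O,\quad i,e\ge0,\quad\sum_l(n_l-1)-e\le j.$$
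Clearly $\mathcal F_i\mathcal F_j\subset\mathcal F_{i+j}$ and $u\mathcal F_{j+1}\subset\mathcal F_j$.

**Lemma 12.** For $\pi\vdash k$ and $N\ge k$, we have $\hat K_\pi\in\mathcal F_{|\pi|-1}$, with an expression independent of $N$.

*Proof.* It suffices to consider real $s$.

*Step 1: trace cumulants.* Put $t_j=\operatorname{Tr}Y^j$. For a list $I$ of length $|I|$, let $W(I)$ be $N^{|I|-2}$ times the joint cumulant of $(t_l)_{l\in I}$. Thus $W(0)=1$, and $W(0,I)=0$ for nonempty $I$. For a list of $n$ ones, $W(1,\dots,1)=\chi_n$.

For $j\ge0$ and a polynomial $G$, integration by parts in the eigenvalues gives
$$\mathbb E\Big[\Big(\sum_{i=0}^jt_it_{j-i}-Nst_{j+1}-Nt_{j+2}\Big)G+\sum_i\ell_i^{j+1}\partial_{\ell_i}G\Big]=0.$$
Take $G=\exp\sum_l z_lt_l$ as a formal series, divide by $\mathbb EG$, and extract coefficients. This gives the loop equations
$$\begin{aligned}W(j+2,I)={}&-sW(j+1,I)+\sum_{l\in I}l\,W(l+j,I\setminus l)\\&+\sum_{i=0}^j\Big(uW(i,j-i,I)+\sum_{I=I_1\sqcup I_2}W(i,I_1)W(j-i,I_2)\Big).\end{aligned}$$
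By induction on the sum of the entries, $W(I)\in\mathcal F_{|I|-1}$.

*Step 2: entry cumulants.* By (15), the joint cumulant of $\Phi_{i_lj_l}$ and $\bar\Phi_{i'_lj'_l}$, $1\le l\le k$, is
$$N^{-2k}\sum_{\sigma,\tau\in\mathfrak S_k}z_\pi N^{2-|\pi|}\hat K_\pi\prod_l\delta_{i_l,i'_{\sigma(l)}}\delta_{j_l,j'_{\tau(l)}}.$$
Here $\pi$ is the cycle type of $\sigma^{-1}\tau$, and $z_\pi$ is the order of its centralizer. Cumulants with unequal numbers of $\Phi$ and $\bar\Phi$ vanish.

Let $\nu\vdash k$, and let $\gamma\in\mathfrak S_k$ have cycle type $\nu$. Then
$$\operatorname{Tr}_\nu Y=\sum_{i,j}\prod_l\Phi_{i_lj_l}\bar\Phi_{i_{\gamma(l)}j_l}.$$
The Leonov–Shiryaev formula [LS] expresses a joint cumulant of products as a sum over those set partitions of the factors that connect all the products. Each set partition contributes the product of the cumulants of its blocks.

Hence $W(\nu)$ is a sum over connected triples $(\sigma,\tau,\mathcal V)$, where $\mathcal V$ is a set partition of the cycles of $\sigma^{-1}\tau$. Write $\#$ for the number of cycles, and put $f=\#(\sigma^{-1}\tau)$ and $v=|\mathcal V|$. A triple contributes a positive integer, independent of $N$, times
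$$N^{|\nu|-2-2k+\#(\gamma\sigma)+\#\tau+2v-f}\prod_{B\in\mathcal V}\hat K_{\pi_B},$$
where $\pi_B$ lists the lengths of the cycles in $B$.

Let $o\le|\nu|$ be the number of orbits of $\langle\gamma,\sigma,\tau\rangle$. The permutations $\gamma^{-1},\gamma\sigma,\sigma^{-1}\tau,\tau^{-1}$ have product $1$. The Riemann–Hurwitz formula therefore gives an integer $\mathfrak g\ge0$ with
$$|\nu|+\#(\gamma\sigma)+f+\#\tau=2k+2o-2\mathfrak g.$$
So the power of $N$ above equals $u^e$, where
$$e=\mathfrak g+f-v-o+1.$$

Form the graph whose vertices are the orbits and the blocks, with one edge for each cycle of $\sigma^{-1}\tau$, joining its orbit to its block. This graph is connected because the triple is connected. Hence $f\ge v+o-1$, and $e\ge0$. Moreover,
$$\sum_B(|\pi_B|-1)-e=o-1-\mathfrak g\le|\nu|-1.$$
By induction on $k$, all terms with $v\ge2$ lie in $\mathcal F_{|\nu|-1}$. By Step 1, the terms with $v=1$ then give
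$$\sum_{\pi\vdash k}\mathsf L_{\nu\pi}(u)\hat K_\pi\in\mathcal F_{|\nu|-1},\tag{16}$$
where $\mathsf L_{\nu\pi}$ is a polynomial divisible by $u^{(|\pi|-|\nu|)_+}$.

*Step 3: inverting $\mathsf L$.* A term with $v=1$ and $e=0$ has $|\pi|=o\le|\nu|$. If equality holds, each orbit is a single cycle of both $\gamma$ and $\sigma^{-1}\tau$, so $\pi=\nu$. The term $\sigma=\gamma^{-1}$, $\tau=1$ shows that $\mathsf L_{\nu\nu}(0)>0$. Thus $\mathsf L(0)$ is triangular and invertible.

By (15), $\mathsf L(N^{-2})$ is, up to positive diagonal factors, the Gram matrix of the polynomials $\operatorname{Tr}_\pi(JJ^\dagger)$ for the positive definite pairing $\langle f_1,f_2\rangle=f_1(\partial)f_2$ on real homogeneous polynomials in $(J,\bar J)$. These polynomials are linearly independent for $N\ge k$. So $\det\mathsf L$ is a unit of $\mathcal O$.

The matrices whose $(\nu,\pi)$ entry lies in $u^{(|\pi|-|\nu|)_+}\mathcal O$ form an $\mathcal O$-algebra. By the Cayley–Hamilton theorem, it contains $\mathsf L^{-1}$. Applying $\mathsf L^{-1}$ to (16) proves the lemma. ∎

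## 7. Proof of Theorem 1(b)

Apply Proposition 11 with $\delta/2$, and then halve $c$. At each point of the resulting $\Omega$, Cauchy's estimate applies to (13) on a disc of radius comparable to $\rho$. It applies to the bound $|\chi|\le C$ on a disc of radius comparable to $\max(\rho,N^{-4/5})$. For each fixed $n$ and all $g\ge1$, this gives
$$|\chi_n|\le C(d+u)^{1-n},\qquad|R_{2g}\chi_n|\le C^g(2g)!\,d^{5/2-n}\Lambda^{-2g}.\tag{17}$$

**Bounded $s$.** Fix $R$ and work on $\Omega\cap\{|s|\le R\}$, where $u\asymp d^{5/2}\Lambda^{-2}$. For $j\ge0$, let $\mathcal A_j$ be the space of functions with an expansion in powers of $u$ such that
$$|f|\le C(d+u)^{-j},\qquad|R_{2g}f|\le C^g(2g)!\,d^{3/2-j}\Lambda^{-2g}\quad(g\ge1).$$
These spaces increase with $j$ and have the following properties.

- $s\in\mathcal A_0$, and $\mathcal O\subset\mathcal A_0$, since $|R_{2g}q|\le C^gu^g$ for $q\in\mathcal O$.
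- $\chi_n\in\mathcal A_{n-1}$, by (17).
- $\mathcal A_i\mathcal A_j\subset\mathcal A_{i+j}$, by (11).
- $u\mathcal A_{j+1}\subset\mathcal A_j$, because $R_{2g}(uf)=uR_{2g-2}f$ and $ud^{-j-1}\asymp d^{3/2-j}\Lambda^{-2}$.

Hence $\mathcal F_j\subset\mathcal A_j$. By Lemma 12,
$$f:=N^{|\pi|-2}K_\pi=s^k\hat K_\pi\in\mathcal A_{|\pi|-1}.$$
The coefficients of $f$ are polynomials in $s,w,1/w,1/a$. Since $R$ is arbitrary, (1) and the uniqueness of asymptotic expansions identify them with the $K_{\pi,h}$. This gives the analytic continuation, and it proves (2) for bounded $s$.

**Small $\lambda$.** The previous step bounds $K_{\pi,h}$ on the circle $|\lambda|=1/24$. Since $K_{\pi,h}=O(\lambda^{2h})$, the Schwarz lemma gives
$$|K_{\pi,h}|\le C^{h+1}(2h)!\,|\lambda|^{2h}\qquad(|\lambda|\le1/24).\tag{18}$$
In this region $d\asymp1$ and $\Lambda\asymp N/|\lambda|$.

Choose a common denominator $q(u)=\sum q_iu^i$ for the expression of $f$ in Lemma 12, with $|q(N^{-2})|\ge c$ for $N\ge k$. Then $qf$ is a fixed polynomial in $s$, $u$ and the $\chi_n$. By (17) and (11), there is a fixed integer $D\ge\deg q$ such that
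$$|R_{2g}(qf)|\le C^g(2g)!\,|\lambda|^{2g-2D}u^g.$$
We also have
$$q\,R_{2g}f=R_{2g}(qf)-\sum_{h<g\le h+i}q_iK_{\pi,h}u^{h+i}.$$
By (18), $R_{2g}f$ therefore obeys a bound of the same form. To remove the loss $|\lambda|^{-2D}$, write
$$R_{2g}f=\sum_{h=g}^{g+D-1}K_{\pi,h}u^h+R_{2g+2D}f.$$
Since $(2g+2D)!\le C^g(2g)!$, the right side is at most $C^g(2g)!|\lambda|^{2g}u^g$ in modulus. This is (2). ∎

As a check on normalizations, (5) and (6) give
$$K_{(1),0}=s(b+b^3)=1-2\lambda+9\lambda^2-\cdots,\qquad K_{(1),1}=\frac{sb^2}{aw^2}=\lambda^2-20\lambda^3+\cdots.$$
Up to sign, these coefficients are the numbers of rooted maps of genus $0$ and $1$.

## 8. Consequences and optimality

### Proof of Corollary 2

(a) In (2), take $g=\max(1,\lfloor\Lambda/(2e\sqrt C)\rfloor)$ and use $(2g)!\le(2g)^{2g}$. The statement about the jump follows because the $K_{\pi,h}$ have no jump on $(-1/12,0)$.

(b) Use (2) with $g=\lceil n/2\rceil$. Replace each $K_{\pi,h}$, $h<g$, by its Taylor polynomial of degree $n-1$. By (18) and Cauchy's estimate, the total error is at most
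$$C^n|\lambda|^n\sum_{h\le g}(2h)!\,N^{-2h}.$$
The sequence $m!N^{-m}$ is log-convex, so the sum is at most $C^n(1+n!N^{-n})$.

(c) Each $K_{\pi,h}$ is meromorphic in $\sqrt{1+12\lambda}$ at the critical point, and (2) bounds the order of its pole. So $k_{\pi,h}$ exists.

For a sector slightly larger than the upper half-plane, every compact subset corresponds to points of $\Omega$ once $N$ is large. By (2) with $g=1$, the rescaled functions are locally bounded there, so they form a normal family. By (2) again, every subsequential limit $F$ satisfies
$$\Big|\zeta^{|\pi|-5/2}F-\sum_{1\le h<g}k_{\pi,h}z^{-2h}\Big|\le C^g(2g)!\,|z|^{-2g},\qquad z=\zeta^{5/4}.$$
This holds in a $z$-sector of opening greater than $5\pi/4$.

Watson's theorem (see [So]) states that a holomorphic function with such bounds in a sector of opening greater than $\pi$ is the Borel sum of its asymptotic series. So all subsequential limits coincide with that Borel sum. ∎

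### Proof of Proposition 3

(a) The proof of Proposition 11 bounds $U$ and $V$ on every fixed half-disc. Pass to a subsequential limit in (14), and put $t=s_*\zeta/2$ and $U=s_*\mathcal Y/6$. We obtain the Painlevé I equation
$$\mathcal Y''=12(\mathcal Y^2-\zeta).$$
We have $N^{-1}K_{(1)}=s\chi$ and $(\chi-b-b^3)'=b^2-P^2+Q^2$. In the limit these give $F_{(1)}'=4(\mathcal Y-\sqrt\zeta)$. By Corollary 2(c),
$$\mathcal Y\sim\sqrt\zeta\Big(1-\sum_{h\ge1}y_h\zeta^{-5h/2}\Big),\qquad y_h=\frac{5h-3}8\,k_{(1),h}.$$
Substitution in the differential equation gives
$$y_1=\frac1{96},\qquad y_{h+1}=\frac{25h^2-1}{96}\,y_h+\frac12\sum_{i=1}^hy_iy_{h+1-i}\ \ge\ \frac{h^2}4\,y_h.$$
Thus $k_{(1),g}\ge c^g(2g)!$. Now multiply (2) by $N^{2g}$, let $N\to\infty$, and then let $\lambda\to-1/12$. Both assertions follow.

(b) Suppose that, along a subsequence, $Z_N$ has no zero in a small disc centred at a critical point $s_*$. The function $\chi$ is bounded on the path from $s_*$ through $0$ to $\operatorname{Re}s$, which lies in $\Omega$. Hence, on the disc,
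$$|Z_N(s)|\le Z_N(\operatorname{Re}s)\le e^{CN^2}|Z_N(s_*)|.$$
By the Borel–Carathéodory inequality, the functions $N^{-2}\log(Z_N(s)/Z_N(s_*))$ form a normal family on the disc. A subsequential limit of $\chi$ then continues $b+b^3$ holomorphically across $s_*$. This is impossible, because $(b+b^3)''=2b^2/w$ is unbounded there.

(c) $Z_1(s)$ is a constant multiple of $e^{s^2/2}\operatorname{erfc}(s/\sqrt2)$. It has infinitely many zeros, and their arguments tend to $\pm3\pi/4$ [DLMF, §7.13]. ∎
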